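\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbf}{\mathrm{dbf}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}

\title{Speedup Factor $2+\eps$ for Partitioned Fixed-Priority Scheduling\\ of Sporadic Real-Time Tasks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to partition sporadic real-time tasks onto $M$ identical processors when each processor uses deadline-monotonic scheduling. The best known speedup factors of polynomial-time algorithms, due to Chen, are $3-\frac1M$ for arbitrary deadlines and $2.84306$ for constrained deadlines. For every fixed $\eps>0$, we give a polynomial-time algorithm with speedup factor $2+\eps$ for arbitrary deadlines, measured against an optimal partitioned schedule. This is best possible: no factor below $2$ is attainable for any $M$, and attaining exactly $2$ is NP-hard. For constrained deadlines we reach the optimal constant $1/\Omega\approx1.76322$, up to $\eps$, in quasi-polynomial time. Polynomial time suffices for this constant unless some task has both density above $0.763$ and very small utilization. We also show that, against migratory schedules, no deadline-monotonic partition can asymptotically improve on $3-\frac1M$ for arbitrary deadlines.
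\end{abstract}

\section{Introduction}

A sporadic task $\tau_i=(C_i,T_i,D_i)$ releases jobs at least $T_i$ time units apart. Each job needs up to $C_i$ units of processing within $D_i$ time units of its release. A task set has \emph{constrained deadlines} if $D_i\le T_i$ for all tasks. With \emph{arbitrary deadlines} there is no such restriction.

On one processor, preemptive earliest-deadline-first (EDF) scheduling meets all deadlines whenever any policy does. Deadline-monotonic (DM) scheduling gives each task a fixed priority, which is higher for smaller $D_i$. To match EDF, it needs a faster processor. The exact \emph{speedup factor} is $2$ for arbitrary deadlines \cite{Davis15}. For constrained deadlines it is $1/\Omega\approx1.76322$, where $\Omega\exp(\Omega)=1$ \cite{Davis09}.

In \emph{partitioned} scheduling, every task is bound to one of $M$ identical processors. Finding the assignment is NP-hard, and the known algorithms pay for this with additional speed. Fisher, Baruah, and Baker \cite{FBB06} assign the tasks greedily in deadline order and obtain the factors $4-\frac2M$ and $3-\frac1M$ for arbitrary and constrained deadlines. Chen \cite{Chen16} improved these to $3-\frac1M$ and $2.84306$. He also showed that his bounds are asymptotically tight for the greedy method with an arbitrary fitting rule. To our knowledge they have not been improved since; see also the summary in \cite{CBCB18}.

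For partitioned EDF, the known factors are $3-\frac1M$ for arbitrary deadlines \cite{CC11} and about $2.54$ for constrained deadlines \cite{Han18,Liu21}. Approximation schemes exist under additional assumptions. They run in polynomial time if $D_{\max}/D_{\min}$ is constant \cite{CC12} or $M$ is constant \cite{MRSW15}, and in quasi-polynomial time if $D_{\max}/D_{\min}$ is polynomially bounded \cite{BRSVZ14}. For fixed priorities and $D_i=T_i$, there is a scheme that uses both extra speed and extra processors \cite{ER08}. Megow and Zondervan \cite{MZ26} recently proved that speed $2$ suffices to remove migration for individual jobs. Their result does not keep the jobs of a task together.

As in the approximation schemes, we compare with an optimal \emph{partitioned} schedule. The bounds of \cite{Chen16} are tight for the greedy method in this comparison, but they also hold against schedules with migration. Ours do not. For arbitrary deadlines this is unavoidable, by Theorem~\ref{thm:migration}.

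\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
& constrained deadlines & arbitrary deadlines\\
\hline
Chen \cite{Chen16}, polynomial time & $2.84306$ & $3-\frac1M$\\
\hline
this paper, polynomial time & $\max\{1/\Omega,\,1+\Lambda\}+\eps\le2+\eps$ & $2+\eps$\\
this paper, quasi-polynomial time & $1/\Omega+\eps$ & $2+\eps$\\
\hline
lower bound & $1/\Omega\approx1.76322$ ($M=1$) \cite{Davis09} & $2$ (every $M$)\\
\hline
\end{tabular}
\caption{Speedup factors of partitioned DM against an optimal partitioned schedule. Here $\Lambda\le1$ is the largest density $C_i/D_i$ among the tasks whose utilization is below a threshold that depends on $\eps$.}
\label{tab:summary}
\end{table}

\medskip\noindent{\bf Our Contributions:} Table~\ref{tab:summary} lists the bounds.
\begin{itemize}
\item We give a polynomial-time algorithm with speedup factor $2+\eps$, with no assumption on $M$ or on the task parameters (Theorem~\ref{thm:main} and Corollary~\ref{cor:arb}). The same factor follows for partitioned EDF.
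\item For arbitrary deadlines this settles the problem. A factor below $2$ is impossible under any priority order (Theorem~\ref{thm:lower}), and the factor $2$ itself is NP-hard to attain with DM (Theorem~\ref{thm:hard}).
\item For constrained deadlines, the same algorithm has factor $1/\Omega+\eps$ if no task is both very dense and of very small utilization (Corollary~\ref{cor:con}). A quasi-polynomial-time approximation scheme attains $1/\Omega+\eps$ on all task sets (Theorem~\ref{thm:qptas}). We do not know how to attain it on all task sets in polynomial time.
\end{itemize}

The main observation is that DM needs its full speedup only at time scales where a processor gains a noticeable amount of utilization. Only a constant number of time scales can be of this kind for many processors at once. We treat these scales almost exactly. Between them, most processors have speed to spare, which pays for a greedy placement of the tasks of small utilization.

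\section{System Models and Preliminary Results}

\subsection{Task and Platform Model}

The input is a set $\bT$ of $N$ tasks with positive rational parameters and a number $M\le N$ of identical processors. Scheduling is preemptive, the jobs of a task run in release order, and DM breaks ties in any fixed way. Task $\tau_i$ has \emph{utilization} $U_i=C_i/T_i$ and \emph{density} $C_i/D_i$. Its demand bound function is $\dbf_i(t)=\max\{0,\lfloor(t-D_i)/T_i\rfloor+1\}\,C_i$. For $t\ge D_i$,
\begin{equation}\label{eq:dbf}
\max\{C_i,\;U_i(t-D_i)\}\le\dbf_i(t)\le C_i+U_i(t-D_i).
\end{equation}
Quantities defined for tasks extend to a set $X$ by summation, as in $U(X)$ and $\dbf(X,t)$. We write $B(X,t)$ and $U(X,t)$ for the total execution time and the total utilization of the tasks in $X$ with $D_i\le t$.

A set $X$ can be scheduled on a processor of speed $s$ if and only if $\dbf(X,t)\le st$ for all $t>0$, and in that case EDF schedules it \cite{BMR90}. We call $X$ \emph{feasible} if this holds for $s=1$. A feasible set has $U(X)\le1$ and $B(X,t)\le t$.

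\subsection{Problem Definition}

The set $\bT$ is \emph{partitionable} if it is a disjoint union of $M$ feasible sets. An algorithm has \emph{speedup factor} $s$ if it splits every partitionable input into $M$ sets, each of which DM schedules at speed $s$. We assume $U_i\le1$, $C_i\le D_i$ and $U(\bT)\le M$, since otherwise $\bT$ is not partitionable. We put $\rho=1/\Omega$ for constrained deadlines and $\rho=2$ otherwise.

\subsection{Schedulability Tests for DM}

Let $hp(k)$ be the set of higher-priority tasks on the processor of $\tau_k$. By time-demand analysis \cite{Leh90,LSD89}, $\tau_k$ meets its deadlines at speed $s$ if for every $n\ge1$ there is a $t$ with
\begin{equation}\label{eq:tda}
0<t\le D_k+(n-1)T_k\qquad\text{and}\qquad nC_k+\sum_{\tau_i\in hp(k)}\lceil t/T_i\rceil C_i\le st .
\end{equation}
For constrained deadlines, the case $n=1$ is necessary and sufficient.

The following tests are known: (a) is from \cite{FBB06}, and (b) is implicit in \cite{Davis09,Davis15,CHL15}. We include a proof because we need (b) with a hypothesis at the single time $D_k$.

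\begin{lemma}\label{lem:tests}
Let $U(X)\le\sigma\le s$. Under DM at speed $s$, a task $\tau_k\in X$ meets its deadlines if
\begin{enumerate}
\item[(a)] $B(X,D_k)/D_k+U(X,D_k)\le s$, or
\item[(b)] $\dbf(X,D_k)\le\sigma D_k$ and $s\ge\rho\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) At $t=D_k+(n-1)T_k$, the demand in \eqref{eq:tda} is at most $B(X,D_k)+D_kU(X,D_k)+(n-1)T_kU(X)\le st$.

(b) For $\rho=2$ this follows from (a), because $B(X,D_k)\le\dbf(X,D_k)$. Now let the deadlines be constrained, and suppose that \eqref{eq:tda} fails for $n=1$. Put
\[
A_0=C_k+\sum_{\tau_i\in hp(k)}\max\{1,\lfloor D_k/T_i\rfloor\}\,C_i\le\dbf(X,D_k).
\]
For the tasks in $hp(k)$ with $T_i\le D_k$, put $x_i=\lfloor D_k/T_i\rfloor T_i$, and number them so that $x_1\le\dots\le x_m$. Since $C_i\le U_ix_i$, we have $st<A_0+\sum_{i:\,x_i<t}U_ix_i$ for $0<t\le D_k$. Let $A_i=A_{i-1}+U_ix_i$. Taking $t=x_i$ gives $sx_i<A_{i-1}$, so $A_i\le A_{i-1}(1+U_i/s)$. Taking $t=D_k$ then gives
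\[
sD_k<A_m\le\sigma D_k\exp(\sigma/s)\le\sigma D_k\exp(\Omega)=\rho\sigma D_k,
\]
a contradiction.
\end{proof}

\subsection{Loads on a Geometric Grid}

We sample the demand on a geometric grid and replace a task by its utilization long after its deadline. This relaxation, and the sliding-window dynamic program below, follow \cite{CC12,BRSVZ14,MRSW15}.

Fix $\eps$ such that $1/\eps\ge100$ is an integer. Scale time so that $\min_iD_i=1$, and let $t_j=(1+\eps)^j$. Let $L$ be the least integer with $(1+\eps)^L\ge1/\eps$. \emph{Block} $b$ consists of the indices $bL,\dots,bL+L-1$. Let $j_i$ be the least $j$ with $t_j\ge D_i$. We say that $\tau_i$ lies in the block $b_i$ that contains $j_i$. We use only the indices in blocks $0,\dots,\max_ib_i+2$. Their number is polynomial in the input length, and the last one is called $j^*$.

At index $j$, task $\tau_i$ is \emph{absent} if $j<j_i$, \emph{old} if $j$ lies in block $b_i+2$ or later, and \emph{recent} otherwise. An old task has $D_i\le t_{j-L}\le\eps t_j$. We define three loads:
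\[
\begin{array}{l|ccc}
&\text{absent}&\text{recent}&\text{old}\\\hline
\beta_i(j)&0&C_i/t_j&0\\
\ell_i(j)&0&\dbf_i(t_j)/t_j&U_i\\
h_i(j)&0&C_i/t_j+U_i&U_i
\end{array}
\]
By \eqref{eq:dbf}, $\beta_i\le\ell_i\le h_i$. Also, $h(X,j)-\ell(X,j)$ is at most the utilization of the recent tasks of $X$, and $\ell(X,j^*)=U(X)$.

\begin{lemma}\label{lem:grid}
\begin{enumerate}
\item[(a)] If $X$ is feasible, then $\beta(X,j)\le1$ and $\ell(X,j)\le1+\eps$ for all $j$.
\item[(b)] If $\beta(X,j)\le3n$ for all $j$, then the tasks of $X$ that are old at $j$ have total execution time at most $4\eps nt_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first bound follows from $B(X,t_j)\le t_j$. By \eqref{eq:dbf}, an old task has $U_i\le\dbf_i(t_j)/t_j+\eps U_i$, so $\ell(X,j)\le1+\eps U(X)$.

(b) We show by induction that also $B(X,t_j)\le4nt_j$. The old tasks contribute at most $B(X,t_{j-L})\le4\eps nt_j$, and the recent tasks at most $3nt_j$.
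\end{proof}

\begin{lemma}\label{lem:dm}
Let $\xi,\Lambda\in[0,1]$ and $\sigma=(1+\eps)(1+\xi+4\eps)$. Suppose that $U(X)\le1+\xi$ and that, at every index $j$,
\[
\ell(X,j)\le1+\xi\qquad\text{or}\qquad h(X,j)\le1+\Lambda+\xi.
\]
Then DM schedules $X$ at speed $\sigma\max\{\rho,1+\Lambda\}$.
\end{lemma}
\begin{proof}
We have $\beta(X,j)\le3$ everywhere. So Lemma~\ref{lem:grid}(b) and \eqref{eq:dbf} give
\begin{equation}\label{eq:back}
\dbf(X,t_j)/t_j\le\ell(X,j)+4\eps,\qquad B(X,t_j)/t_j+U(X,t_j)\le h(X,j)+4\eps .
\end{equation}
For $\tau_k\in X$ take $j=j_k$, so that $D_k\le t_j\le(1+\eps)D_k$. If the first alternative holds at $j$, apply Lemma~\ref{lem:tests}(b). If the second holds, apply Lemma~\ref{lem:tests}(a).
\end{proof}

\subsection{Two Packing Subroutines}

The first subroutine is the approximation scheme of Chekuri and Khanna \cite{CK04} for \emph{vector scheduling}. For fixed $d$ and $\eps$, it partitions nonnegative rational vectors of dimension $d$ into $M$ sets in polynomial time. The largest coordinate of the $M$ sums is within a factor $1+\eps$ of the minimum.

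For the second, call a nonnegative function of $j$ \emph{local} for $\tau_i$ if it vanishes before block $b_i$ and is constant from block $b_i+2$ on.

\begin{lemma}\label{lem:dp}
Consider $m$ bins of $K$ kinds. Each task has a set of permitted kinds and $d$ integer-valued local functions. Each kind has $d$ capacity functions with values in $\{0,\dots,Q\}$. We seek a permitted assignment in which the $d$ sums in every bin respect the capacities at all indices. Such an assignment can be found, if it exists, in time polynomial in the size of these data and in
\[
\min\{R^m,(m+1)^{KR}\},\qquad\text{where }R=(Q+1)^{d(2L+1)}.
\]
\end{lemma}
\begin{proof}
Place the tasks one at a time, in block order. While block $b$ is processed, the \emph{state} of a bin consists of its $d$ sums at the indices of blocks $b$ and $b+1$, and their common values on all later blocks. Discard a partial assignment as soon as one of these numbers exceeds $Q$, so that a bin has at most $R$ states. When the tasks of block $b$ have been placed, the sums on block $b$ are final, and we check them against the capacities. The possible completions depend only on the multiset of the pairs (kind, state). It therefore suffices to keep one partial assignment for each multiset.
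\end{proof}

\section{Profile-Based Partitioning}

Put $\gamma=\eps^2$ and $\eta=\eps^5$. Let $\Lambda$ be the largest density of a task with $U_i\le\gamma$, or $0$ if there is no such task. Algorithm~\ref{alg:main} splits $\bT$ into three families. It guesses how the capacity of the processors is divided among the families and then places each family separately.

\begin{algorithm}[t]
\caption{Profile-Based Partitioning}
\label{alg:main}
\begin{algorithmic}[1]
\IF{$M<8K/\eps^3$}
\STATE apply Lemma~\ref{lem:dp} to $M$ bins of capacity $1+2\eps$, with $\ell_i$ rounded up to multiples of $\eps/N$;
\STATE return the resulting partition, or failure if there is none;
\ENDIF
\STATE compute the epochs and the families $\bZ$, $\bH$, $\bS$;
\FOR{each choice of numbers $n_g$ of processors with profile $g$, where $\sum_gn_g=M$}
\STATE try to place $\bZ$, $\bH$ and $\bS$ as in Section~\ref{sec:place};
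\STATE if all three placements succeed, return their union;
\ENDFOR
\STATE return failure;
\end{algorithmic}
\end{algorithm}

\subsection{Zones and Epochs}

Let $P_b$ be the total utilization of blocks $0,\dots,b$, with $P_{-1}=0$. \emph{Mark} block $b$ if $\lfloor P_b/(\eta M)\rfloor>\lfloor P_{b-1}/(\eta M)\rfloor$, and also mark the last block. At most $1/\eta+1$ blocks are marked. Any interval of unmarked blocks has total utilization less than $\eta M$.

A \emph{zone block} is a marked block or a neighbor of one. An \emph{epoch} is a maximal interval $[p,q]$ of the remaining blocks. We number the epochs $1,2,\dots$ in increasing order; there are at most $1/\eta+1$ of them. The \emph{neighborhood} of the epoch $[p,q]$ consists of blocks $p-1,\dots,q+1$. These blocks are unmarked, so their utilization is less than $\eta M$. The \emph{range} of the epoch is the set of indices in blocks $p,\dots,q+1$. The ranges are disjoint, and none contains $j^*$.

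A task of an epoch is absent before the range of that epoch and old after it. A task that is recent at an index in the range lies in the neighborhood. We write $e(j)$ for the number of epochs whose range ends before $j$.

Let $\bZ$ be the set of tasks in zone blocks. Every other task is \emph{heavy} if $U_i>\gamma$ and \emph{light} otherwise. These tasks form the sets $\bH$ and $\bS$. The subscripts $e$ and $\le e$ restrict a set to epoch $e$ and to epochs $1,\dots,e$.

For $\tau_i\in\bZ$, the loads $\ell_i$ and $h_i$ can change only in blocks $c-1,\dots,c+3$ with $c$ marked. Hence the indices split into $O(L/\eta)$ intervals, called \emph{cells}, on which all these loads are constant.

\subsection{Profiles}

Let $X$ be a feasible set. It is \emph{quiet} in epoch $e$ if its tasks in the neighborhood of $e$ have total utilization at most $\gamma$. The \emph{profile} of $X$ records the epochs in which it is quiet, together with the following numbers, each rounded up to a multiple of $\eps$:
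\[
z^\ell(j)\text{ for }\ell(X\cap\bZ,j),\quad z^h(j)\text{ for }h(X\cap\bZ,j),\quad
a_e\text{ for }U(X\cap\bH_{\le e}),\quad w_e\text{ for }U(X\cap\bS_{\le e}).
\]
We set $w_0=0$. An index is \emph{quiet} for a profile $g$ if it lies in the range of an epoch that $g$ records as quiet. Define
\begin{align*}
c_g(j)&=a_e+\eps &&\text{if $j$ is quiet and in the range of $e$,}\\
c_g(j)&=1+4\eps-z^\ell(j)-w_{e(j)} &&\text{if $j$ is not quiet,}\\
r_g(j)&=1+5\eps-z^h(j)-a_e-w_e &&\text{if $j$ is quiet and in the range of $e$.}
\end{align*}
The algorithm considers all tuples of this form whose entries are multiples of $\eps$ in $[0,3]$, whose functions $z^\ell,z^h$ are constant on cells, and for which $c_g$ and $r_g$ are nonnegative. We call all of them profiles. Their number is bounded by a constant $K$ that depends only on $\eps$. The $n_g$ processors that are given profile $g$ form \emph{group} $g$. Empty groups are ignored.

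\subsection{Placing the Three Families}\label{sec:place}

Below, $X$ denotes the set of tasks that the algorithm assigns to a processor of group $g$.

\medskip\noindent{\bf Zone tasks.} Represent each task of $\bZ$ by the vector of its values $\ell_i$ and $h_i$ on the cells, followed by a $0$. For each processor, add a dummy vector with the entries $3-z^\ell$ and $3-z^h$ of its profile, followed by a $3$. Run vector scheduling with accuracy $\eps/3$. The step succeeds if no coordinate sum exceeds $3+\eps$. In that case each of the $M$ sets contains exactly one dummy, and we assign the set to that dummy's processor. Thus, for all $j$,
\begin{equation}\label{eq:Z}
\ell(X\cap\bZ,j)\le z^\ell(j)+\eps,\qquad h(X\cap\bZ,j)\le z^h(j)+\eps .
\end{equation}

\noindent{\bf Heavy tasks.} Apply Lemma~\ref{lem:dp} with the processors as bins, the profiles as kinds, the loads $\ell_i$ rounded up to multiples of $\eps\gamma$, and the capacities $c_g$. A task of epoch $e$ is permitted only in groups that are not quiet in $e$. On success, for all $j$,
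\begin{equation}\label{eq:H}
\ell(X\cap\bH,j)\le c_g(j).
\end{equation}

\noindent{\bf Light tasks.} We first split $\bS$ into sets $S^g$, one for each group, such that
\begin{enumerate}
\item[(S1)] $S^g_e=\emptyset$ unless $g$ is quiet in $e$;
\item[(S2)] $U(S^g_e)\le4\gamma n_g$ for all $e$;
\item[(S3)] $U(S^g_{\le e})\le(w_e+3\eps)n_g$ for all $e$;
\item[(S4)] $\beta(S^g,j)\le(r_g(j)+5\eps)n_g$ for all quiet $j$.
\end{enumerate}
This is an instance of Lemma~\ref{lem:dp} with one bin per group. Condition (S1) defines the permitted kinds, and it implies $\beta(S^g,j)=0$ at all other indices. Each of the constantly many sums in (S2) and (S3) is represented by a local function that equals $U_i$ from block $b_i$ on if $\tau_i$ counts toward the sum, and is zero otherwise. We round all values up to multiples of $\gamma/N$, which increases a sum by at most $\gamma$. So the step succeeds whenever some split satisfies (S1) and satisfies (S2)--(S4) with an additive margin of $\gamma$.

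Next we treat each group $g$ and its quiet epochs $e$ in increasing order. We distribute $S^g_e$ over $n_g$ \emph{lanes} by list scheduling \cite{Gra69}. A lane is \emph{open} while its utilization is less than $4\eps$. In order of deadlines, each task goes to an open lane of least total execution time. We then give one lane to each processor of the group. The lane of largest utilization goes to the processor with the least utilization of light tasks so far, the second largest to the second least, and so on.

\subsection{Time Complexity}

Line~2 uses a constant number of bins and $Q=O(N/\eps)$. The loop has at most $(M+1)^K$ iterations. In each iteration, the vectors of the zone tasks have constant dimension, the heavy tasks have constant $K$ and $R$, and the light tasks have a constant number of bins and polynomial $Q$. Hence the running time is polynomial for fixed $\eps$. The degree of the polynomial is very large, and we have not tried to reduce it.

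\section{Analysis for Arbitrary-Deadline Systems}

The following theorem covers both deadline models, through the value of $\rho$.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} returns a partition for every partitionable task set. DM schedules every partition that it returns at speed $(1+32\eps)\max\{\rho,1+\Lambda\}$.
\end{theorem}

For the next two lemmas, assume $M\ge8K/\eps^3$. Fix a partition of $\bT$ into $M$ feasible sets, the \emph{reference sets}, and let $n_g$ be the number of them with profile $g$.

\begin{lemma}\label{lem:ZH}
The algorithm considers the profiles of the reference sets. For the numbers $n_g$, it succeeds in placing $\bZ$ and $\bH$. Moreover, a reference set $X^*$ with profile $g$ satisfies $\beta(X^*\cap\bS,j)\le r_g(j)$ at all quiet $j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:grid}(a), $\ell(X^*,j)\le1+\eps$ and $h(X^*,j)\le2+\eps$. So all entries of $g$ lie in $[0,3]$. The reference sets together with their dummies give a vector schedule of value $3$. Hence the zone step succeeds.

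The set $X^*$ has fewer than $1/\gamma$ heavy tasks, so rounding increases their load by at most $\eps$. It has no heavy task in a quiet epoch. At a quiet index in the range of $e$, we therefore have $\ell(X^*\cap\bH,j)=U(X^*\cap\bH_{\le e})\le a_e$. At any other index, the light tasks of the first $e(j)$ epochs are old, so
\[
\ell(X^*\cap\bH,j)\le1+\eps-(z^\ell(j)-\eps)-(w_{e(j)}-\eps).
\]
In both cases the rounded load is at most $c_g(j)$. Thus $c_g\ge0$, and the heavy step succeeds.

Finally, let $j$ be quiet and in the range of $e$. The recent tasks of $X^*$ have utilization at most $\gamma$, so $h(X^*,j)\le1+\eps+\gamma$. The zone tasks contribute at least $z^h(j)-\eps$ to $h(X^*,j)$, and the heavy tasks at least $a_e-\eps$. The light tasks contribute at least
\[
\beta(X^*\cap\bS,j)+U(X^*\cap\bS_{\le e-1})\ge\beta(X^*\cap\bS,j)+w_e-\eps-\gamma .
\]
Since $2\gamma\le\eps$, we get $\beta(X^*\cap\bS,j)\le r_g(j)$. In particular, $r_g\ge0$.
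\end{proof}

The reference partition itself may violate (S1). Few reference sets fail to be quiet in any one epoch, but over all epochs their light tasks can carry a large part of the total utilization. We move these tasks to groups that have not yet received much more than their share. Such groups exist because a group that gives tasks away falls below its share.

\begin{lemma}\label{lem:S}
For the numbers $n_g$, the algorithm succeeds in splitting $\bS$.
\end{lemma}
\begin{proof}
We construct a split epoch by epoch. A \emph{bundle} is the set of light tasks that one reference set has in one block. A bundle has utilization at most $1$ and $\beta$-load at most $1$ at every index. In epoch $e$, the bundles of the quiet reference sets stay in their own groups. All other bundles are \emph{displaced}. At most $\eta M/\gamma=\eps^3M$ reference sets are not quiet in $e$. Hence each block has at most $\eps^3M$ displaced bundles. The displaced bundles of the whole epoch have utilization at most $\eta M$.

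Consider the light tasks of the epochs before $e$. Let the \emph{surplus} $x_g$ be the utilization of those that we have given to group $g$, minus the utilization of those that it has in the reference partition. Then $\sum_gx_g=0$ and $x_g\ge-n_g$. If the groups with $x_g\le\eps n_g$ contain $P$ processors, then $0\ge\eps(M-P)-P$, and so $P\ge\eps M/2$.

Call $g$ a \emph{host} for epoch $e$ if $x_g\le\eps n_g$, $g$ is quiet in $e$, and $n_g\ge1/\gamma$. The second condition excludes at most $\eps^3M$ processors, and the third at most $K/\gamma\le\eps M/8$. So the hosts contain at least $\eps M/4$ processors.

Give the displaced bundles, one at a time, to any host $g$ that has so far received
\begin{itemize}
\item fewer than $\eps n_g$ displaced bundles of the same block, and
\item displaced bundles of utilization less than $\gamma n_g$ in this epoch.
\end{itemize}
The hosts that violate the first condition contain at most $\eps^2M$ processors. Those that violate the second contain at most $\eps^3M$. Since $\eps^2+\eps^3<\eps/4$, a suitable host always exists. In the end, a host has received at most $\eps n_g+1\le2\eps n_g$ displaced bundles per block. Their utilization over the epoch is at most $\gamma n_g+1\le2\gamma n_g$.

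Condition (S1) holds by construction. The bundles that stay in group $g$ in epoch $e$ have utilization at most $\gamma n_g$, so $U(S^g_e)\le3\gamma n_g$. The surplus of a group increases only in an epoch for which it is a host, so it never exceeds $(\eps+2\gamma)n_g$. Thus $U(S^g_{\le e})\le(w_e+2\eps)n_g$. At any index, the recent tasks come from two blocks, so Lemma~\ref{lem:ZH} gives $\beta(S^g,j)\le(r_g(j)+4\eps)n_g$ for quiet $j$. Each of these bounds leaves a margin of at least $\gamma$.
\end{proof}

The next lemma holds for any numbers $n_g$ and any split that satisfies (S1)--(S4).

\begin{lemma}\label{lem:lanes}
The set $X$ assigned to a processor of group $g$ satisfies $U(X\cap\bS_{\le e})\le w_e+8\eps$ for all $e$, and $\beta(X\cap\bS,j)\le r_g(j)+\Lambda+11\eps$ for all quiet $j$.
\end{lemma}
\begin{proof}
By (S2), at most $\eps n_g$ lanes of an epoch ever cease to be open. So at least $(1-\eps)n_g$ lanes are always open. Every lane ends with utilization at most $4\eps+\gamma\le5\eps$.

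If $0\le x\le x'$ and $y\ge y'\ge0$, then $|(x+y)-(x'+y')|\le\max\{x'-x,\,y\}$. By the rule for handing out lanes and by induction over the epochs, the light utilizations of two processors in a group therefore differ by at most $5\eps$. With (S3), this proves the first bound.

Let $j$ be quiet and in the range of $e$, and let $Y$ be the processor's lane in epoch $e$. The recent light tasks of $X$ lie in $Y$. Since $r_g\le1+5\eps$, Lemma~\ref{lem:grid}(b) applies to $S^g$ with $n=n_g$. With (S4) it gives $B(S^g,t_j)\le(r_g(j)+9\eps)n_gt_j$. Consider the last task placed in $Y$ that has $D_i\le t_j$; if there is none, we are done. This task has $C_i\le\Lambda t_j$. When it was placed, $Y$ had the least execution time among at least $(1-\eps)n_g$ lanes. Hence
\[
\beta(X\cap\bS,j)\le\frac{B(Y,t_j)}{t_j}\le\frac{r_g(j)+9\eps}{1-\eps}+\Lambda\le r_g(j)+11\eps+\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
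Let $\bT$ be partitionable. If $M<8K/\eps^3$, then Line~2 succeeds by Lemma~\ref{lem:grid}(a), because rounding adds at most $\eps$. Otherwise, some iteration succeeds by Lemmas~\ref{lem:ZH} and~\ref{lem:S}.

Now let $X$ be a set of a returned partition. If it comes from Line~2, then $\ell(X,j)\le1+2\eps$ for all $j$. Otherwise, let $g$ be its profile.

Suppose that $j$ is not quiet. By (S1), the light tasks of $X$ that are not absent lie in the first $e(j)$ epochs, and they are old. Then \eqref{eq:Z}, \eqref{eq:H} and Lemma~\ref{lem:lanes} give
\[
\ell(X,j)\le(z^\ell(j)+\eps)+c_g(j)+(w_{e(j)}+8\eps)=1+13\eps .
\]
This case includes $j^*$, so $U(X)\le1+13\eps$.

Suppose that $j$ is quiet and in the range of $e$. No heavy task of $X$ is recent, so $h$ and $\ell$ agree on $X\cap\bH$. Therefore
\[
h(X,j)\le(z^h(j)+\eps)+(a_e+\eps)+(w_e+8\eps)+(r_g(j)+\Lambda+11\eps)=1+\Lambda+26\eps .
\]
In all cases Lemma~\ref{lem:dm} applies with $\xi=26\eps$, and $(1+\eps)(1+30\eps)\le1+32\eps$.
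\end{proof}

\begin{corollary}\label{cor:arb}
For every fixed $\eps'>0$, there is a polynomial-time algorithm with speedup factor $2+\eps'$ for partitioned DM, and for partitioned EDF, with arbitrary deadlines.
\end{corollary}
\begin{proof}
Use $\Lambda\le1$ and choose $\eps\le\eps'/64$. EDF schedules every set that DM schedules.
\end{proof}

\subsection{Tightness Analysis}

As in \cite{Davis15,Chen16}, our examples combine tasks of very long period with tasks of very short period. For small $\xi>0$, a \emph{burst} is the task $(1-\xi,\,1/\xi,\,1+\xi)$. A \emph{stream} of weight $v\le1$ is the task $((1-\xi)v\xi,\,\xi,\,1)$, which has utilization $(1-\xi)v$. One burst and streams of total weight $1$ form a feasible set. Indeed, the demand is zero for $t<1$, and for $t\ge1$ it is, by \eqref{eq:dbf}, at most
\[
\bigl(1-\xi+\xi(t-1)\bigr)+(1-\xi)(\xi+t-1)\le t .
\]

\begin{theorem}\label{thm:lower}
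For every $M$ and every $s<2$, some partitionable task set cannot be scheduled at speed $s$ by any partition with any fixed priorities.
\end{theorem}
\begin{proof}
Let $1/\xi$ be an integer. Take $M$ bursts and $M/\xi$ streams of weight $\xi$. This set is partitionable. In any partition, some processor has $k$ bursts and stream weight $v$ with $k+v\ge2$. Release its tasks together and then periodically. The first job of its lowest-priority task must finish at some time $t\le1+\xi$. By that time the processor has executed all $k$ bursts and all earlier jobs of the higher-priority streams. Hence $st\ge k(1-\xi)+(1-\xi)(v-\xi)t$, and so $s\ge(1-\xi)\bigl(\frac2{1+\xi}-\xi\bigr)$. This tends to $2$ as $\xi\to0$.
\end{proof}

\begin{theorem}\label{thm:hard}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm for partitioned DM with arbitrary deadlines has speedup factor $2$, even for $M=3$.
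\end{theorem}
\begin{proof}
We reduce from \textsc{Partition}: given positive integers $y_1,\dots,y_n$ with sum $2A$, decide whether some of them sum to $A$. We build four-digit numbers in base $6A+1$. For $c=1,2,3$ and each $i$, take the number whose only nonzero digit is $y_i$, in position $c$. For $c=1,2,3$, also take a \emph{key}. It has the digit $A$ in positions $c$ and $c+1$ (cyclically in $\{1,2,3\}$), the digit $2A$ in the remaining one of these three positions, and the digit $1$ in position $4$. Let $V$ have the digits $(2A,2A,2A,1)$. All numbers together sum to $3V$, without carries.

A subset with sum $V$ contains exactly one key, and so yields a solution of \textsc{Partition}. Conversely, a solution yields three disjoint subsets with sum $V$: add to key $c$ the solution in position $c$ and its complement in position $c+1$.

Let $\xi=1/(10V)$. Take three bursts and, for each number $y$, a stream of weight $y/V$. If \textsc{Partition} has a solution, this set is partitionable. Consider any DM partition at speed $2$, and a processor with $k$ bursts and stream weight $v$. Bursts have lower priority than streams, so
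\[
2\ge(1-\xi)\Bigl(\frac k{1+\xi}+v\Bigr).
\]
For $k\ge1$ this follows as in Theorem~\ref{thm:lower}, and for $k=0$ it is the utilization bound. Thus $k+v\le2\frac{1+\xi}{1-\xi}<2+\frac1V$. As $k+v$ is a multiple of $1/V$, it is at most $2$. The three values of $k+v$ sum to $6$, so all equal $2$. Since there are three bursts, some processor has $k=1$ and hence $v=1$. Its streams reveal a solution of \textsc{Partition}.
\end{proof}

The next theorem shows that the choice of reference schedule matters. It extends the familiar example of $M+1$ equal jobs \cite{CLT05}.

\begin{theorem}\label{thm:migration}
For every $M$ and every $s<3-\frac3{M+1}$, some arbitrary-deadline task set can be scheduled with migration on $M$ unit-speed processors, but has no DM partition at speed $s$.
\end{theorem}
\begin{proof}
Let $\xi\le1/2$. Take $M+1$ \emph{long} tasks $(\frac M{M+1},\,1/\xi,\,1+4\xi)$ and $M$ \emph{short} tasks $((1-\xi)\xi,\,\xi,\,1+3\xi)$.

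Run each long job at rate $\frac M{M+1}$ for one time unit after its release. While $k$ long jobs are running, offer each short task the rate $1-\frac k{M+1}$. The rates are at most $1$ and sum to $M$, so McNaughton's rule \cite{McN59} realizes them with migration. In any interval of length $x$, a long task runs for at most $1+\xi x$ time units. Hence a short task is offered at least $(1-\xi)x-1$ units of processing. Consider a short job released $y$ time units after the current backlog of its task began. The work released up to and including this job is at most $(1-\xi)(y+\xi)$. The processing offered by its deadline is at least $(1-\xi)(y+1+3\xi)-1$, which is no less. So all deadlines are met.

In a partition, some processor has at least three tasks. If they are all short, then $s\ge3(1-\xi)$. Otherwise the lowest priority belongs to a long task. Its first job after a simultaneous release must finish by time $1+4\xi$, which requires $s\ge3\min\{1-\xi,\frac M{(M+1)(1+4\xi)}\}$. Let $\xi\to0$.
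\end{proof}

\section{Analysis for Constrained Deadlines}

\subsection{Speedup Factor in Polynomial Time}

Theorem~\ref{thm:main} with $\rho=1/\Omega>1.763$ gives the following.

\begin{corollary}\label{cor:con}
For constrained deadlines, Algorithm~\ref{alg:main} has speedup factor $2(1+32\eps)$. Its speedup factor is $(1+32\eps)/\Omega$ on task sets in which every task has $C_i\le0.763\,D_i$ or $U_i>\eps^2$.
\end{corollary}

For small enough $\eps$, the second bound covers every class of task sets in which $T_i/D_i$ is bounded, whatever $M$ and $D_{\max}/D_{\min}$ are.

\subsection{Speedup Factor in Quasi-Polynomial Time}

We remove the condition on the tasks by a dynamic program over a balanced tree. Rounding with precision $O(\eps/\log N)$ at each level is a standard device. A balanced split of the time line is also used by Hwang \cite{Hwa26} for a related problem with a fixed number of machines. Here \emph{quasi-polynomial} means $2^{(\log N)^{O(1)}}$ times a polynomial in the input length, for fixed $\eps$.

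\begin{lemma}\label{lem:tree}
Let $d$ be constant. Suppose that each task has $d$ loads $\phi_i^1,\dots,\phi_i^d$ with values in $[0,4]$, all equal to $0$ when the task is absent and to $U_i$ when it is old. Put $\mu(X)=\max_j\min_\nu\phi^\nu(X,j)$. If $\bT$ has a partition into $M$ sets with $\mu\le1+\eps$, then a partition with $\mu\le1+5\eps$ can be found in quasi-polynomial time.
\end{lemma}
\begin{proof}
Assume $N\ge2$. Raise every positive load below $\eps/N$ to $\eps/N$. This increases $\mu$ by at most $\eps$. Let $u_i$ be the new value of the loads of $\tau_i$ when it is old. Sort the tasks by deadline and halve the list recursively, which gives a tree of height $\lceil\log_2N\rceil$.

Consider a node $I$ whose first and last tasks lie in blocks $p$ and $q$. Its \emph{border} indices are those in blocks $p,p+1,q,q+1$. Its \emph{interior} indices are those in blocks $p+2,\dots,q-1$. The \emph{summary} of a set $Y\subseteq I$ consists of
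\begin{itemize}
\item the values $\phi^\nu(Y,j)$ for all $\nu$ and all border indices $j$,
\item the total $u(Y)$, and
\item the maximum of $\min_\nu\phi^\nu(Y,j)$ over the interior indices $j$, or $0$ if there are none.
\end{itemize}
Write $Y'\preceq_\alpha Y$ if the summary of $Y'$ is at most $\alpha$ times that of $Y$ in every coordinate.

We claim that $Y_1'\preceq_\alpha Y_1$ in the left child and $Y_2'\preceq_\alpha Y_2$ in the right child imply $Y_1'\cup Y_2'\preceq_\alpha Y_1\cup Y_2$ in $I$. The total $u$ is additive. At an index that is interior to neither child, each child's load is zero or a coordinate of its summary, so the loads compare with factor $\alpha$. This covers all border indices of $I$. The interiors of the children lie in the interior of $I$. On the interior of the left child, the right child contributes zero. On the interior of the right child, the left child contributes its total $u$ to every $\phi^\nu$. So the maxima over these two interiors also compare with factor $\alpha$, which proves the claim.

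Let $\kappa=\eps/(2\lceil\log_2N\rceil)$. The \emph{type} of a set is its summary with the positive entries rounded up to powers of $1+\kappa$. A summary has at most $4dL+2$ entries, and the positive ones lie in $[\eps/N,4N]$. Hence there are $\Theta=(\log N)^{O(1)}$ types. The \emph{signature} of a partition of $I$ into $M$ possibly empty sets is the number of its sets of each type.

We keep at most one partition per signature at each node. A leaf has only one partition. At an inner node, consider each pair of partitions kept at the children. Enumerate all $\Theta\times\Theta$ matrices that specify how many left sets of each type are joined with right sets of each type. Realize each consistent matrix by an arbitrary matching, and keep the resulting partition if its signature is new. This takes $(M+1)^{O(\Theta^2)}$ times polynomial time.

Let $X_1,\dots,X_M$ be the assumed partition. We show that a node $I$ of height $y$ keeps a partition whose sets, suitably numbered, satisfy $Y_m\preceq_\alpha X_m\cap I$ with $\alpha=(1+\kappa)^{2y}$. Take such partitions at the two children, and the matrix that results from joining sets with equal numbers. The matching used for this matrix replaces sets by others of the same type. By the claim, this costs a factor $1+\kappa$. Passing to the kept partition with the same signature costs another factor $1+\kappa$. This completes the induction.

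At the root, $\mu$ is a maximum of minima of summary entries. So some kept partition has $\mu\le\exp(\eps)(1+2\eps)\le1+5\eps$.
\end{proof}

\begin{theorem}\label{thm:qptas}
For fixed $\eps$, the following can be computed in quasi-polynomial time.
\begin{enumerate}
\item[(a)] For a partitionable set with arbitrary deadlines, a partition that EDF schedules at speed $1+11\eps$ and DM schedules at speed $(1+11\eps)\rho$. For constrained deadlines, the speedup factor is thus $(1+11\eps)/\Omega$.
\item[(b)] For a set with constrained deadlines that has a DM partition at unit speed, a partition that DM schedules at speed $1+17\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Apply Lemma~\ref{lem:tree} with the single load $\ell_i$, using Lemma~\ref{lem:grid}(a). Each resulting set $X$ has $\ell(X,j)\le1+5\eps$ for all $j$. By \eqref{eq:back}, $\dbf(X,t)\le(1+\eps)(1+9\eps)t$ for $t\le t_{j^*}$. For larger $t$, Lemma~\ref{lem:grid}(b) gives $\dbf(X,t)\le4\eps t_{j^*}+U(X)t\le(1+9\eps)t$. This proves the claim for EDF, and Lemma~\ref{lem:tests}(b) proves it for DM.

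(b) For each integer $\nu\ge1$ with $(1+\eps)^\nu\le3$, and for $\tau_i$ recent at $j$, put $\phi^\nu_i(j)=\lceil t_{j-\nu}/T_i\rceil C_i/t_{j-\nu}$. This is at most $U_i+3C_i/t_j\le4$. For a set $X$, let $W_j(t)=\sum\lceil t/T_i\rceil C_i$, where the sum is over the tasks of $X$ that are not absent at $j$.

Suppose that DM schedules $X$ at unit speed, and that the sum $W_j$ is not empty. Applying \eqref{eq:tda} to the lowest-priority task in this sum gives some $t\in(0,t_j]$ with $W_j(t)\le t$. Since $W_j(nt)\le nW_j(t)$ for integers $n\ge1$, we may take $t>t_j/2$. Let $\nu\ge1$ be least with $t_{j-\nu}\le t$. Then $t\le(1+\eps)t_{j-\nu}$, so $(1+\eps)^\nu<2(1+\eps)\le3$ and
\[
\phi^\nu(X,j)\le W_j(t_{j-\nu})/t_{j-\nu}\le1+\eps.
\]
Hence $\mu(X)\le1+\eps$, and Lemma~\ref{lem:tree} applies.

Conversely, let $\mu(X)\le1+5\eps$. Since $\beta_i\le\phi_i^\nu$ for every $\nu$, Lemma~\ref{lem:grid}(b) applies with $n=1$. For $\tau_k\in X$, take $j=j_k$ and a minimizing $\nu$. Then $t=t_{j-\nu}$ is less than $D_k$, and
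\[
W_j(t)\le\phi^\nu(X,j)\,t+4\eps t_j\le(1+17\eps)t .
\]
So $\tau_k$ satisfies \eqref{eq:tda} at speed $1+17\eps$.
\end{proof}

\subsection{Tightness Analysis}

For every $s<1/\Omega$, there is a feasible set with constrained deadlines that no fixed-priority order schedules on one processor of speed $s$ \cite{Davis09}. The constant in Theorem~\ref{thm:qptas}(a) is therefore optimal among bounds that hold for all $M$. A smaller constant may be possible for a particular $M>1$. Whatever that constant is, Theorem~\ref{thm:qptas}(b), applied after scaling the execution times, attains it up to the factor $1+17\eps$.

\section{Concluding Remarks}

For arbitrary deadlines, partitioning in polynomial time costs essentially nothing in speedup factor beyond the use of fixed priorities on one processor. The factor $2+\eps$ is attainable for every $\eps>0$, and the factor $2$ is not, unless $\mathrm P=\mathrm{NP}$.

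For constrained deadlines, we have determined the factor attainable in quasi-polynomial time. In polynomial time, a gap between $1.76322$ and $2$ remains. It concerns only task sets that contain a task of density above $0.763$ and very small utilization, whose greedy placement causes the term $\Lambda$ in Lemma~\ref{lem:lanes}. A polynomial-time version of Theorem~\ref{thm:qptas}(a) would close the gap.

Against migratory schedules we prove no new upper bound. In that comparison, Theorem~\ref{thm:migration} leaves room for an asymptotic improvement only for constrained deadlines or with priority orders other than DM.

\end{document}
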